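\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kg}{\mathfrak{k}}
\newcommand{\mg}{\mathfrak{m}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\syp}{\mathfrak{sp}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\tp}{\otimes}
\newcommand{\T}{\top}
\newcommand{\ve}{\varepsilon}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\hf}{\tfrac12}
\newcommand{\im}{\mathrm{i}}
\newcommand{\as}{\mathsf{a}}
\newcommand{\bs}{\mathsf{b}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Res}{\mathop{\mathrm{Res}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
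\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Gelfand--Tsetlin bases for orthogonal and symplectic quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct orthonormal Gelfand--Tsetlin bases in all finite dimensional simple modules over the Drinfeld--Jimbo
algebras $U_q\bigl(\so(N)\bigr)$ and $U_q\bigl(\syp(2n)\bigr)$, for $q$ not a root of unity, and compute the matrix
elements of generators in closed form.
\end{abstract}
{\small \underline{AMS classification codes}: 17B10, 17B37, 81R50.}

\section{Introduction}
This paper solves the problem of Gelfand--Tsetlin formulas for the standard quantum groups of types $B$, $C$ and $D$.
The classical construction, \cite{GT}, restricts a simple module along the multiplicity free chain
$\so(N)\supset\so(N-1)\supset\ldots$ and gives the action of generators in the resulting basis.
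Its $\mathfrak{gl}(N)$ version was quantized by Jimbo in 1986, \cite{J}. The obstacle in the orthogonal case is that
the inclusion $\so(N-1)\subset\so(N)$ has no Drinfeld--Jimbo counterpart. Gavrilik and Klimyk deformed the formulas
directly and arrived at modules over a different algebra, \cite{GK}. In the symplectic case even the classical chain has
multiplicities. They were resolved at $q=1$ by Molev, whose bases are not orthogonal, \cite{Mo}.
For the Drinfeld--Jimbo algebras there are bases labelled by patterns but without matrix elements, \cite{Li}, and formulas in
low rank, e.g. \cite{Ch}. We know of no earlier solution for general rank and highest weight in any of the three series.

The same obstacle was met by Mudrov in his construction of a star-product on the sphere $SO(2n+1)/SO(2n)$, \cite{Mu}.
He does without the quantum stabilizer and works with the joint kernel of operators that deform its generators.
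The danger is that this kernel may shrink under deformation. He rules that out by showing that the powers of a single
vector in the quantum Euclidean plane supply all the invariants needed.

We apply this argument to intertwining operators rather than to functions. Our deformed generators differ from those of
\cite{Mu}: they generate a coideal subalgebra $B$ between the quantum groups of sizes $N$ and $N-2$. The size of the joint
kernel then controls the restriction of every module to $B$. Matrix elements are found from the spectra of
three operators, related by a rank one perturbation and by bordering. This is a variant of the method of characteristic
identities, \cite{G}. The outcome is Theorem \ref{main}. Every generator changes one row of a pattern, and its off-diagonal matrix
elements are square roots of ratios of products of $q$-numbers.

The algebra $B$ itself is not new. In the orthogonal case it is a quantum symmetric pair subalgebra, \cite{NS,Le}, in the
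reflection equation form of \cite{KoS}. For even $N$ its simple modules were classified by Kolb and Stephens, \cite{KSt}, and we make no claim to the
idea of inserting it in the chain. In the symplectic case $B$ is of the generalized type studied in \cite{RV}.
It deforms the odd symplectic Lie algebra, \cite{Sh,Pr}, which is not reductive and gives only a filtration at $q=1$.
For $q\not=1$ we find a direct sum, so this part of the theorem is not a deformation of a classical basis.

Like the classical orthogonal bases, ours do not consist of weight vectors. The formulas give the Cartan elements $q^{H_i}$
and the Chevalley generators multiplied by explicit Cartan factors. Other powers of $q^{H_i}$ are functions of these matrices.
Orthonormality refers to the bilinear Shapovalov form; in the symplectic case the basis vectors are not real.

Section \ref{chain} introduces $B$ and our generators. In Section \ref{size} we compute the size of the joint kernel, and
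in Section \ref{branch} we derive the branching rules. The formulas are obtained in Section \ref{GT}, apart from
a statement about signs that is proved in Section \ref{exch}. A lemma on interlacing is placed in the Appendix.

\section{A substitute for the missing subalgebra}
\label{chain}
Let $\g$ be $\so(N)$, $N\geqslant3$, or $\syp(N)$, $N$ even, and let $n$ be its rank. In an orthonormal basis $\ve_1,\ldots,\ve_n$,
the simple roots are $\alpha_i=\ve_i-\ve_{i-1}$ for $i>1$ and $\alpha_1=\ve_1$, $2\ve_1$, $\ve_1+\ve_2$ in types $B$, $C$, $D$,
respectively. Unless stated otherwise, $q$ is positive and $q\not=1$. Put $\im=\sqrt{-1}$ and
$$
\om=q-q^{-1},\quad [x]=\frac{q^x-q^{-x}}{\om},\quad \{x\}=q^x+q^{-x},\quad [X,Y]_a=XY-aYX .
$$
Let $H_i$ and $h_i$ act on a vector of weight $\mu$ by $(\ve_i,\mu)$ and $(\alpha_i,\mu)$. The quantum group $U=U_q(\g)$ is generated by
$e_i$, $f_i$ and $k_i^{\pm1/2}$, where $k_i=q^{H_i}$. We normalize it by $[e_i,f_j]=\dt_{ij}[h_i]$ and
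$\Delta(X)=X\tp q^{h_i/2}+q^{-h_i/2}\tp X$ for $X=e_i,f_i$. All modules are finite dimensional and of type 1.

The anti-automorphism $\T$ that exchanges $e_i$ with $f_i$ and fixes $k_i^{1/2}$ preserves $\Delta$. Each simple module carries a
non-degenerate symmetric bilinear form for which $\T$ is transposition (the Shapovalov form), and tensor products get the product form.
We write $\T$ for the transpose of any linear map, regarding vectors as maps from $\C$.
A module can be realized on a fixed space, with fixed weights and form, so that the generators are analytic in $q>0$ and classical at $q=1$.

We use the following standard facts, \cite{ChP,FRT}. The universal R-matrix is
\begin{equation}
\label{R}
R=D\Bigl(1+\om\sum_i e_i\tp f_i+\ldots\Bigr)D,\qquad D=q^{\frac12\sum_i H_i\tp H_i},
\end{equation}
where the omitted terms raise the weight of the first factor by two or more simple roots. Near $q=1$ it equals
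$1+\om r+O(\om^2)$, with $r$ the standard classical r-matrix. The braiding $c_{E,F}=\mathrm{flip}\circ R$ satisfies $c_{E,F}^\T=c_{F,E}$.
For simple $E$ and $F$, the operator $c_{F,E}c_{E,F}$ acts on a simple submodule $G\subset E\tp F$ by
$q^{\mathrm{cas}(G)-\mathrm{cas}(E)-\mathrm{cas}(F)}$, where $\mathrm{cas}=(\la,\la+2\rho)$ for the highest weight $\la$.

The natural module $V=\C^N$ has an orthonormal basis $v_{\pm i}$ of weights $\pm\ve_i$, and $v_0$ if $N$ is odd. The non-zero actions are
$e_iv_{i-1}=v_i$ and $e_iv_{-i}=-v_{1-i}$, except that $e_1v_{-1}=\sqrt{[2]}\,v_1$ in type $C$, and $e_1v_{-1}=v_2$, $e_1v_{-2}=-v_1$ in type $D$. Put
$$
k=k_n,\quad v_\pm=v_{\pm n},\quad w=v_++\gm v_-,\quad
\gm=\begin{cases}q^{1-N/2},&\g=\so(N),\\ \im q^{-N/2},&\g=\syp(N),\end{cases}\qquad g=|\gm|^2 .
$$
Let $U'\subset U$ be the quantum group of size $N-2$. It is generated by $k_i^{\pm1/2}$, $i<n$, and by those $e_i,f_i$ for which $\alpha_i\perp\ve_n$.
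A prime on an algebra, space, vector, operator or constant refers to $U'$. Thus $V=\C v_+\oplus V'\oplus\C v_-$ and $\gm'=q\gm$.
For $\so(3)$ we set $w'=\sqrt{1+q}\,v_0$.

Denote by $L\in\End(V)\tp U$ the image of $R$ and define
$$
K_0=1-ww^\T,\qquad \Qc=L^\T L,\qquad \Kc=L^\T K_0L,\qquad \phi=L^\T w .
$$
For a $U$-module $E$, the operators $\Qc$ and $\Kc=c_{E,V}(1\tp K_0)c_{V,E}$ act on $V\tp E$, while
$\phi\colon E\to V\tp E$ sends $\xi$ to $c_{E,V}(\xi\tp w)$. Clearly
\begin{equation}
\label{rank1}
\Qc-\Kc=\phi\phi^\T .
\end{equation}
Multiplication of block matrices gives
\begin{equation}
\label{blocks}
L=\begin{pmatrix}k&\as&*\\0&L'&\bs\\0&0&k^{-1}\end{pmatrix},\quad
\phi=\begin{pmatrix}k\\ \as^\T\\ \phi_-\end{pmatrix},\quad
\Kc=\begin{pmatrix}0&0&-\gm\\0&\Qc'&\beta\\-\gm&\beta^\T&d\end{pmatrix},
\end{equation}
where $\beta=L'^\T\bs-\gm\as^\T k^{-1}$ and $\phi_-,d\in U$.

Let $B\subset U$ be generated by $U'$ and the entries of $\Kc$. It is stable under $\T$. The identity
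$(\mathrm{id}\tp\Delta)\Kc=L_{12}^\T\Kc_{13}L_{12}$ shows that $\Delta(B)\subset U\tp B$, so $E\tp X$ is a $B$-module for each
$U$-module $E$ and $B$-module $X$. For the degenerate algebras $\so(1)$ and $\so(2)$ the same definition gives $\Kc=K_0$ and $B=\C$.

The operator $c=c_{V,V}$ has the eigenvalue $q^{-1}\gm^2$ on the invariant line and the eigenvalues $q$, $-q^{-1}$ on its complement. Hence
\begin{equation}
\label{BMW}
c-c^{-1}=\om(1-\Om\Om^\T),\qquad c\,\Om=q^{-1}\gm^2\Om,
\end{equation}
for an invariant vector $\Om=\sum_a\Om_av_a\tp v_{-a}$. By (\ref{R}),
\begin{equation}
\label{extreme}
c(v_+\tp v)=kv\tp v_+,\qquad c(v\tp v_-)=v_-\tp k^{-1}v,\qquad v\in V.
\end{equation}
Pairing $c(v_+\tp v_-)$ with $\Om$ gives $\Om_{-n}=\gm^2\Om_n$. The entry of (\ref{BMW}) between $v_+\tp v_-$ and $v_-\tp v_+$ gives $\Om_n\Om_{-n}=1$.
We choose the sign of $\Om$ so that $\Om_{\pm n}=\gm^{\mp1}$. Then $e_n\Om=0$ yields $\Om_{\pm(n-1)}=\gm'^{\mp1}$ for $n>1$, and $\Om_0=1$ for $\so(3)$. Therefore
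\begin{equation}
\label{Omw}
(1\tp w^\T)\Om=w,\qquad (1\tp w'^\T)\Om=w' .
\end{equation}

\begin{lemma}
\label{winv}
The algebra $B$ acts on $w$ by the counit.
\end{lemma}
\begin{proof}
This is clear for $U'$. From (\ref{BMW}) and (\ref{extreme}) we find
$c(v\tp w)=w\tp k^{-1}v+\om\, v\tp v_+-\om\gm(v_-^\T v)\Om$. Consequently
\begin{equation}
\label{ww}
c(w\tp w)=q\,w\tp w-\om\gm^2\Om,\qquad (1\tp w^\T)c(v\tp w)=\om v+q^{-1}(w^\T v)w .
\end{equation}
So $\Kc(v\tp w)=(c^2-\om c)(v\tp w)-q^{-1}(w^\T v)c(w\tp w)$. Here $c^2-\om c=1-\om q^{-1}\gm^2\Om\Om^\T$ and
$\Om^\T(v\tp w)=w^\T v$. The terms with $\Om$ cancel, and we are left with $K_0v\tp w$.
\end{proof}

On $V\tp V\tp E$ write $c$ for $c\tp1$ and $\Kc_2$ for $1\tp\Kc$. Then $\Kc_1=c\,\Kc_2c$ is the operator $\Kc$ of the module $V\tp E$.

\begin{corollary}
\label{RE}
The maps $\phi$ and $\Kc$ are $B$-linear. The operators $\Kc_1$ and $\Kc_2$ commute, and
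$\Kc_1\Kc_2(\Om\tp\xi)=g^2\,\Om\tp\xi$ for all $\xi\in E$.
\end{corollary}
\begin{proof}
The map $\xi\mapsto\xi\tp w$ is $B$-linear by Lemma \ref{winv}. Hence so are $\phi$, $\phi^\T$ and, by (\ref{rank1}), $\Kc$.
Since the entries of $\Kc$ lie in $B$, it is natural with respect to $B$-linear maps. In particular, $\Kc_1$ commutes with $\Kc_2$.

By the braid relation, $\Kc_1\Kc_2=c_{E,V\tp V}(1\tp S)c_{V\tp V,E}$ with $S=\bigl(c(1\tp K_0)\bigr)^2$. As $\Om$ is invariant, it suffices to compute $S\Om$.
By (\ref{BMW}), (\ref{Omw}) and (\ref{ww}), the four factors act in turn as
$\Om\mapsto\Om-w\tp w\mapsto q(\gm^2\Om-w\tp w)\mapsto q\gm^2\Om\mapsto\gm^4\Om$.
\end{proof}

Now define the generators that replace the classical rotations of adjacent coordinates:
$$
I_N=k,\qquad I_{N-1}=-\frac{Y+Y^\T}{\om q^{1/2}\gm},\quad\mbox{where}\quad Y=w'^\T Lv_-\in U .
$$
For $\syp(2)$, where $V'=0$, put $I_1=qd$ instead. The same definition for $U'$ gives $I_{N-2},I_{N-3}$, and so on.
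The list ends with $I_2$ in the orthogonal case and with $I_1$ in the symplectic case. By (\ref{R}), for $n>1$,
\begin{equation}
\label{Iexpl}
I_{N-1}=(k_nk_{n-1})^{-1/2}(e_n+f_n)+\mbox{terms of weights }\pm(\ve_n+\ve_{n-1}),
\end{equation}
and at the lower end of the list
\begin{align*}
I_2&=\sqrt{1+q}\,\bigl(k_1^{-1/2}e_1+f_1k_1^{-1/2}\bigr)&&\mbox{in type }B,\\
I_1&=[2]k_1^{-2}-\im\om q^{-1}\sqrt{[2]}\,\bigl(e_1k_1^{-1}+k_1^{-1}f_1\bigr)&&\mbox{in type }C,\\
I_3&=(k_2k_1)^{-1/2}(e_2+f_2)+(k_1/k_2)^{1/2}(e_1+f_1)&&\mbox{in type }D.
\end{align*}
Thus every $k_i$ is in the list, and every Chevalley generator is, up to a Cartan factor, a weight component of some $I_m$.
The components are separated by $q$-commutators with the $k_i$. For instance, if $i>1$ and $I_m=k_i$, then
\begin{equation}
\label{Chev}
(k_ik_{i-1})^{1/2}e_i=-\om^{-2}\bigl[I_{m-2},[I_m,I_{m-1}]_{q^{-1}}\bigr]_q,\qquad f_i=e_i^\T .
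\end{equation}
So the action of the $I_m$ determines the action of $U$.

\begin{lemma}
\label{Iformula}
If $V'\not=0$, then $Y+Y^\T=\phi'^\T\Qc'^{-1}\beta$. In particular, $I_{N-1}$ lies in $B$ and commutes with $B'$.
\end{lemma}
\begin{proof}
Invariance of $\Om$ gives $\Om^\T L_{13}L_{23}=\Om^\T$, that is, $\gm(L^{-1})_{n,-a}=\Om_aL_{a,-n}$ for the first row of $L^{-1}$.
By (\ref{Omw}), $Y=\gm v_+^\T L^{-1}w'=-\gm k^{-1}\as L'^{-1}w'$. Hence
$\phi'^\T\Qc'^{-1}\beta=w'^\T(L'^\T)^{-1}\beta=w'^\T\bs+Y^\T=Y+Y^\T$. The three factors are $B'$-linear by Corollary \ref{RE}.
\end{proof}

\section{Size of the joint kernel}
\label{size}
Let $\kg\subset\g$ be the stabilizer of $w$ at $q=1$. It is $\so(N-1)$ in the orthogonal case, and the semidirect sum of $\syp(N-2)$ with
a Heisenberg algebra in the symplectic case. Denote by $E^B$ the subspace of $E$ on which $B$ acts by the counit.
The following argument is modelled on the last section of \cite{Mu}.

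\begin{propn}
\label{kernel}
For given modules $E,F$ and all $q$ close to $1$,
$$
\dim E^B=\dim E^\kg,\qquad \dim\Hom_B(E,F)=\dim\Hom_\kg(E,F).
$$
\end{propn}
\begin{proof}
Since $\Hom_B(E,F)\simeq(E^*\tp F)^B$, it is enough to prove the first equality for simple $E$.
The space $E^B$ is the joint kernel of the elements $e_i,f_i,H_i$ attached to $U'$ and of the entries of $(\Kc-K_0)/\om$.
As $q\to1$, these operators tend to elements of $\g$, which lie in $\kg$ by Lemma \ref{winv}.

The limits generate $\kg$. Indeed, grade $\g$ by $\mathrm{ad}\,H_n$. Then $\kg$ is the sum of $\g'$, of a subspace $\mg\subset\g_1\oplus\g_{-1}$
of dimension $N-2$ and, in the symplectic case, of a line. The limits of the entries of $\beta/\om$ span $\mg$, because their components in $\g_{-1}$ are distinct
root vectors. The line is $[\mg,\mg]$ if $N>2$. For $\syp(2)$ it comes from $d$, by the formula for $I_1$.
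Semicontinuity of the kernel now gives $\dim E^B\leqslant\dim E^\kg$.

The classical orbit of $w$ is a sphere or $\C^N\setminus\{0\}$. So $E^\kg$ is a line if the highest weight of $E$ is $m\ve_n$ for some integer $m\geqslant0$,
and it is zero otherwise. The vector $w^{\tp m}$ is $B$-invariant, by Lemma \ref{winv} and the coideal property. Its component of weight $m\ve_n$ is $v_+^{\tp m}$,
so its projection to the submodule of that highest weight is not zero. This proves the opposite inequality.
\end{proof}

The study of one simple module will involve finitely many others. Until the last step in the proof of Theorem \ref{main}, we take $q$ so close to $1$ that
Proposition \ref{kernel} applies to all of them.

\section{Branching rules}
\label{branch}
In the orthogonal case, a \emph{row of level $m$} is a dominant weight of $\so(m)$:
$$
\la_1\geqslant\ldots\geqslant\la_r\geqslant0\quad(m=2r+1),\qquad \la_1\geqslant\ldots\geqslant\la_{r-1}\geqslant|\la_r|\quad(m=2r),
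$$
with all entries integral or all half-integral. In the symplectic case it is a partition with $r=\lceil m/2\rceil$ entries, zeros allowed.
For rows $\la$ and $\nu$ of levels $m+1$ and $m$, we write $\nu\prec\la$ if the sequence $\la_1,\nu_1,\la_2,\nu_2,\ldots$, with its last term
replaced by the absolute value, is non-increasing and has integral differences. A row $\la$ of level $N$ labels the simple $U$-module $V_\la$ of highest weight
$\sum_j\la_j\ve_{n+1-j}$. For a row of level $m$ put
$$
l_j=\begin{cases}\la_j+\frac m2-j,&\g=\so(N),\\ \la_j+\frac m2-j+1,&\g=\syp(N),\end{cases}\qquad P_\la(x)=\prod_j[x-l_j][x+l_j].
$$
Set $p_m=1$ if $\g$ is orthogonal and $m$ is odd, and $p_m=0$ otherwise.

The \emph{formal steps} from $\la$ are the changes $\la\to\la\pm\dt_j$ of the $j$-th entry by $\pm1$, with \emph{exponents} $x_s=\frac12\pm l_j$, and, if $p_m=1$, the idle step
$\la\to\la$ with exponent $0$. A \emph{step} is a formal step that leads to a row, with two provisos.
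The orthogonal idle step is not admitted if the last entry is zero. At an odd symplectic level, lowering a zero last entry is admitted and leaves the row unchanged;
we call it idle too, and its exponent is $0$. Reversing a step changes the sign of its exponent.

The module $V\tp V_\la$ is the sum of the $V_{\tilde\la}$ over all steps $s\colon\la\to\tilde\la$, and the Casimir formula gives
\begin{equation}
\label{Qspec}
\Qc=gq^{2x_s-1}\quad\mbox{on } V_{\tilde\la}\subset V\tp V_\la .
\end{equation}
The eigenvalues of $\Qc'$ are accordingly $g'q^{2x_s-1}=gq^{2x_s+1}$.

In the orthogonal case, let $J_m=H_i$ if $I_m=k_i$, and let $J_m$ be the value of $\frac12I_m$ at $q=1$ otherwise. By (\ref{Iexpl}) and Lemma \ref{winv}, each $J_m$ exchanges two
adjacent vectors of the sequence $v_n+v_{-n},\,v_n-v_{-n},\,v_{n-1}+v_{1-n},\ldots$ (ending with $\sqrt2v_0$ for odd $N$) and kills the others.
Up to factors $\pm\im$, the $J_m$ are therefore the classical generators of \cite{GT}. We use $J_2,J_4,\ldots$ as coordinates on the weights of the classical subalgebras $\so(m)$.

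\begin{propn}
\label{branching}
There are $B$-modules $X_\nu$, labelled by rows of level $N-1$, with non-degenerate contravariant forms and $\dim\Hom_B(X_\nu,X_{\tilde\nu})=\dt_{\nu\tilde\nu}$, such that
\begin{enumerate}
\item $V_\la=\bigoplus_{\nu\prec\la}X_\nu$ over $B$ and $X_\nu=\bigoplus_{\mu\prec\nu}V'_\mu$ over $U'$;
\item $V\tp X_\nu$ is the sum of the $X_{\tilde\nu}$ over all steps $s\colon\nu\to\tilde\nu$, on which $\Kc=gq^{2x_s}$, and, in the orthogonal case, of one extra copy of $X_\nu$, on which $\Kc=-g$.
\end{enumerate}
All these sums are orthogonal.
\end{propn}
\begin{proof}
1) \emph{Decompositions in the orthogonal case.} By Proposition \ref{kernel} and its proof, $\Hom_B(E,F)$ is the kernel of a continuous family of operators and has constant dimension.
So it depends continuously on $q$ and equals $\Hom_\kg(E,F)$ at $q=1$.

The algebra $\End_\kg(V_\la)$ is spanned by the projectors onto the classical summands, labelled by $\nu\prec\la$. They are symmetric, since
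$\T$ fixes the Cartan subalgebra of $\kg$ spanned by $J_2,J_4,\ldots$. Deform a generic element of this algebra and take its spectral projectors.
They span $\End_B(V_\la)$ and are permuted by $\T$, trivially by continuity. Let $X_\nu$ be their images.
The dimensions of $\Hom_B$ between these images and their products with $V$, for equal or different $\la$, are ranks of continuous families of projectors. Hence they have the classical values.
The same holds for weight multiplicities over $U'$. This gives all the decompositions.

2) \emph{Eigenvalues.} This part applies to both cases. Let $0\not=f\in\Hom_B(X_{\tilde\nu},V\tp X_\nu)$ and $\Kc f=yf$. The map
$\bar f=(1\tp f^\T)(\Om\tp1)\colon X_\nu\to V\tp X_{\tilde\nu}$ is not zero. By Corollary \ref{RE},
\begin{equation}
\label{dual}
y\,\Kc\bar f=(1\tp f^\T)\Kc_1\Kc_2(\Om\tp1)=g^2\bar f .
\end{equation}
So the assertion for a step implies the assertion for its reverse.

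Suppose $|\tilde\nu_j|=|\nu_j|+1$. Choose $\la\succ\nu$ with $\la_i=|\nu_i|$ for all entries of $\nu$, and view $f$ as a map to $V\tp V_\la$.
As $\tilde\nu\not\prec\la$, we have $\phi^\T f=0$, so $\Kc f=\Qc f$ by (\ref{rank1}). The only summand of $V\tp V_\la$ that receives a map from $X_{\tilde\nu}$ is $V_{\la+\dt_j}$.
Now (\ref{Qspec}) gives $y=gq^{2x_s}$.

Suppose $\tilde\nu=\nu$. At $q=1$ we have $\Kc=K_0\tp1$, and $K_0$ is a reflection in the orthogonal case and unipotent in the symplectic case. Thus $\Kc$ has a simple eigenvalue
near $1$ on $\Hom_B(X_\nu,V\tp X_\nu)$ if the idle step is admitted, and a simple eigenvalue near $-1$ for the extra copy. By (\ref{dual}) they are equal to $g$ and $-g$.

It remains to consider odd $N$ and $\nu_n=-\tilde\nu_n=\pm\frac12$. The operator $\sigma=\exp(\im\pi H_n)$ commutes with $U'$ and $K_0$, so $\sigma\tp\sigma$ commutes with $\Kc$ and $\sigma$ normalizes $B$.
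It permutes the $X_\nu$ by changing the sign of $\nu_n$, as it does at $q=1$. Hence the step and its reverse have the same eigenvalue. It is close to $1$, and so equals $g$ by (\ref{dual}).

3) \emph{Decompositions in the symplectic case.} By the Pieri rule, \cite{Su}, the multiplicity of $V_{\tilde\la}$ in $\bigoplus_m V_\la\tp S^mV$ is the number of partitions $\nu$ with
$\nu\prec\la$ and $\nu\prec\tilde\la$. Proposition \ref{kernel} therefore gives
\begin{equation}
\label{Pieri}
\dim\Hom_B(V_\la,V_{\tilde\la})=\#\{\nu:\nu\prec\la,\ \nu\prec\tilde\la\}.
\end{equation}
We use induction on the size of the partition. Suppose that the $X_\nu$ are constructed and the $V_\la$ are decomposed for sizes up to $t$.
The relation $\prec$ is unitriangular. So for $|\nu|\leqslant t$, (\ref{Pieri}) implies that $\Hom_B(X_\nu,V_\la)$ is a line if $\nu\prec\la$ and zero otherwise.
By Lemma \ref{cancel}(2) and unitriangularity again, $\dim\Hom_B(X_{\tilde\nu},V\tp X_\nu)$ is the number of steps $\nu\to\tilde\nu$ when $|\nu|,|\tilde\nu|\leqslant t$.
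Part 2) then gives the eigenvalue of $\Kc$ on this space.

Let $|\la|=t+1$, $\nu\prec\la$, $\nu\not=\la$, and let $f$ span $\Hom_B(X_\nu,V_\la)$. We claim that $f^\T f\not=0$. Choose $i$ with $\la_i>\nu_i$ and put $\la^-=\la-\dt_i$, so that $\nu\prec\la^-$.
Embed $V_\la$ in $V\tp V_{\la^-}$. The component of $\phi|_{X_\nu}$ in $V_\la$ is a multiple of $f$. Hence $f^\T f=0$ would imply $\phi^\T f=0$ and
$\Kc f=\Qc f=gq^{2(l_i-1)}f$, where $l_i$ refers to $\la$. But the exponents of the steps into $\nu$ are $\pm l_j(\nu)-\frac12$. None of them equals $l_i-1$, because
$l_j(\nu)-\frac12\geqslant l_i$ for $j<i$ and $l_i(\nu)-\frac12<l_i-1$. This proves the claim.

So these $X_\nu$ embed in $V_\la$ as non-degenerate, mutually orthogonal submodules. Define $X_\la$ to be the orthogonal complement of their sum. By (\ref{Pieri}), the spaces
$\Hom_B$ between all modules constructed so far have the required dimensions. The induction is complete, and it has also given assertion 2.
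Finally, $V_\la=\bigoplus_{\mu\prec\nu\prec\la}V'_\mu$ over $U'$ by \cite{Zh}, and unitriangularity yields the restriction of $X_\nu$.
\end{proof}

\section{Gelfand--Tsetlin formulas}
\label{GT}
Fix isometric embeddings $V'_\mu\to X_\nu\to V_\la$ for all $\mu\prec\nu\prec\la$. They are unique up to sign. Consider the spaces
$$
\Hc_{\la\nu}=\Hom_B(X_\nu,V\tp V_\la),\qquad \Hc_{\nu\mu}=\Hom_{U'}(V'_\mu,V\tp X_\nu),
$$
with the scalar products $f_1^\T f_2\in\C$. The restriction of $\phi$ to $X_\nu$ is a vector of $\Hc_{\la\nu}$, so (\ref{rank1}) is a rank one perturbation of numerical matrices there.
The space $\Hc_{\nu\mu}$ is the sum of $\Hom_{U'}(V'_\mu,V'\tp X_\nu)$ and two lines corresponding to $v_\pm$.
On it, $\Kc$ is the numerical matrix (\ref{blocks}), with $\beta$ a vector and $d$ a number. The determinant formulas for a rank one perturbation and for a Schur complement give
\begin{align}
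\Phi_{\la\nu}(u)&:=\frac{\det(u-\Qc)}{\det(u-\Kc)}=1-\phi^\T(u-\Kc)^{-1}\phi=\frac1{1+\phi^\T(u-\Qc)^{-1}\phi},\label{Phi}\\
\Psi_{\nu\mu}(u)&:=\frac{\det(u-\Kc)}{u\det(u-\Qc')}=u-d-\frac{\gm^2}u-\beta^\T(u-\Qc')^{-1}\beta=\frac1{v_-^\T(u-\Kc)^{-1}v_-}.\label{Psi}
\end{align}
Put $\eta(x)=\{x\}$ in the orthogonal case and $\eta(x)=-\im\om$ in the symplectic case.

\begin{lemma}
\label{dets}
For $u=gq^{2x}$,
$$
\Phi_{\la\nu}=\frac{\om}{\gm\eta(x)}\cdot\frac{P_\la(x)\,[x+\hf]^{p_N}}{P_\nu(x+\hf)\,[x]^{p_{N-1}}},\qquad
\Psi_{\nu\mu}=\om\gm\eta(x)\,\frac{P_\nu(x-\hf)\,[x]^{p_{N-1}}}{P_\mu(x)\,[x-\hf]^{p_N}} .
$$
\end{lemma}
\begin{proof}
On $\Hc_{\la\nu}$, the eigenvalues of $\Qc$ are labelled by the steps $\la\to\tilde\la$ with $\nu\prec\tilde\la$. Those of $\Kc$ are labelled by the steps $\tilde\nu\to\nu$ with $\tilde\nu\prec\la$, apart from
the extra eigenvalue $-g$. By (\ref{Qspec}), Proposition \ref{branching} and Lemma \ref{cancel}(1), the remaining formal steps would contribute equal factors to the two determinants. So we may take the products over all formal steps.
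The same is true for $\Kc$ and $\Qc'$ on $\Hc_{\nu\mu}$. Now use $q^{2x}-q^{2a}=\om q^{x+a}[x-a]$ and $q^{2x}+1=q^x\{x\}$.
\end{proof}
\noindent
For $\so(1)$ and $\so(2)$, where $\Kc=K_0$, the formula for $\Phi$ holds by inspection.

A \emph{pattern} $\La$ is a chain of rows $\la=\la^{(N)}\succ\la^{(N-1)}\succ\ldots\succ\la^{(1)}\succ\la^{(0)}=\emptyset$. Let $l_{m,j}$ and $P_m$ refer to its row of level $m$, and let $P_{m,j}$ be $P_m$ without the $j$-th pair of factors.
Write $\La\pm\dt_{m,j}$ for $\La$ with the $j$-th entry of that row changed by $\pm1$. If $\La$ and $\La+\dt_{m,j}$ are patterns, put $x=l_{m,j}+\frac12$ and
\begin{gather*}
A_{m,j}=\left(-\frac{P_{m+1}(x)\,P_{m-1}(x)}{\pi_m(x)\,P_{m,j}(x-\hf)\,P_{m,j}(x+\hf)}\right)^{1/2},\\[3pt]
\pi_m(x)=\begin{cases}\{x-\hf\}\{x+\hf\},&\g=\so(N),\ m\mbox{ even},\\ [x]^2[2x-1][2x+1],&\g=\so(N),\ m\mbox{ odd},\\ [2x-1][2x+1],&\g=\syp(N).\end{cases}
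\end{gather*}
The radicand is positive by interlacing. Define also
$$
C_m=\frac{\prod_i[l_{m+1,i}]\prod_i[l_{m-1,i}]}{\prod_i[l_{m,i}-\hf][l_{m,i}+\hf]},\qquad
C^+_m=\frac{\prod_i\{l_{m+1,i}\}\prod_i\{l_{m-1,i}\}}{\prod_i\{l_{m,i}-\hf\}\{l_{m,i}+\hf\}} .
$$
If the last entry of $\la^{(m)}$ is zero, set $C_m=0$ and let $C^0_m$ be the first of these fractions with the last index omitted from the denominator. Otherwise set $C_m^0=0$.

\begin{thm}
\label{main}
Let $q>0$, $q\not=1$. The module $V_\la$ has a basis $|\La\rangle$, labelled by the patterns with top row $\la$ and orthonormal for the Shapovalov form, such that for $1\leqslant m<N$
$$
I_{m+1}|\La\rangle=b_m(\La)|\La\rangle+\sum_ja_{m,j}(\La)\,|\La+\dt_{m,j}\rangle+\sum_ja_{m,j}(\La-\dt_{m,j})\,|\La-\dt_{m,j}\rangle .
$$
Terms that are not patterns are omitted, and the coefficients are as follows, with $x=l_{m,j}+\frac12$:
$$
\renewcommand{\arraystretch}{1.5}
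\begin{array}{c|c|c|c}
\g&m&a_{m,j}&b_m\\ \hline
\so(2n+1)&\mbox{even}&\om\{x\}^{-1}A_{m,j}&\{\hf\}\,C_m^+\\
&\mbox{odd}&\sqrt{\{x-\hf\}\{x+\hf\}}\,A_{m,j}&\{\hf\}\,C_m\\ \hline
\so(2n)&\mbox{odd}&\om\{x\}^{-1}A_{m,j}&\hf(C_m^++\om C_m)\\
&\mbox{even}&\sqrt{\{x-\hf\}\{x+\hf\}}\,A_{m,j}&0\\ \hline
\syp(2n)&\mbox{odd}&\im A_{m,j}&C_m^0\\
&\mbox{even}&\im\om A_{m,j}&0
\end{array}
$$
In the symplectic case, moreover, $I_1|\La\rangle=\{2l_{1,1}\}|\La\rangle$. The same formulas, continued analytically in $\log q$, describe $V_\la$ for every $q\in\C^\times$ that is not a root of unity.
\end{thm}
\begin{proof}
Composing the isometric embeddings along the chain $U\supset B\supset U'\supset B'\supset\ldots$, we get an orthonormal basis labelled by patterns.
The element $I_N$ commutes with $U'$, so it changes only the row $N-1$. By Lemma \ref{Iformula}, $I_{N-1}$ changes only the row $N-2$.
Both matrices are symmetric. We compute them; the lower generators are treated in the same way, with $U$ replaced by $U'$.

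For $\syp(2)$, the value of $d$ on $X_\nu$ is the trace of $\Kc$ on $\Hc_{\nu\emptyset}$, which is $q^{-1}\{2l_{1,1}\}$. For $\so(2)$ the assertion is $q^l=\frac12(\{l\}+\om[l])$.

1) \emph{Squares of matrix elements.} For a step $s\colon\nu\to\tilde\nu$ in the row $m$ of a pattern, put
$$
G(x)=\frac{P_{m+1}(x)\,P_{m-1}(x)\,\bigl([x+\hf][x-\hf]\bigr)^{p_{m+1}}}{P_{\tilde\nu}(x+\hf)\,P_\nu(x-\hf)\,[x]^{2p_m}},\qquad G_s=-\lim_{x\to x_s}[x-x_s]^2G(x).
$$
Two steps from the same row have different exponents, except when they change a zero last entry at an even orthogonal level. We postpone these steps and their reverses to part 2).
For the others, $G_s=A_{m,j}^2$ if $s$ raises the $j$-th entry. If $s$ is idle, then $G_s=C_m^2$ in the orthogonal case and $G_s=-(C_m^0)^2$ in the symplectic case.

Let $m=N-1$, and let $f_s\colon X_{\tilde\nu}\to V\tp X_\nu$ be an isometry with $\Kc f_s=yf_s$, $y=gq^{2x_s}$. By (\ref{Phi}), the square of the coefficient of $f_s$ in $\phi|_{X_{\tilde\nu}}$ is
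$-\Res_{u=y}\Phi_{\la\tilde\nu}$. The restriction of $f_s$ to $V'_\mu$ is a unit eigenvector in $\Hc_{\nu\mu}$. Its components along $v_\pm$ satisfy $\xi_-^2=\Res_{u=y}\Psi_{\nu\mu}^{-1}$, by (\ref{Psi}),
and $y\xi_+=-\gm\xi_-$, by (\ref{blocks}). Since $k=v_+^\T\phi$, the contribution of $s$ to the matrix element of $k$ between $(\tilde\nu,\mu)$ and $(\nu,\mu)$ has the square
\begin{equation}
\label{ksq}
-\frac{\gm^2}{y^2}\,\Res_{u=y}\Phi_{\la\tilde\nu}\,\Res_{u=y}\Psi_{\nu\mu}^{-1}=\frac{\om^2}{\eta(x_s)^2}\,G_s ,
\end{equation}
by Lemma \ref{dets}. For the extra eigenvalue $y=-g$, the left-hand side equals the value of $G$ at $q^x=\im$, which is $(C_m^+)^2$.

Let $m=N-2$, $s\colon\mu\to\tilde\mu$, and let $\nu$ and $\kappa$ be the rows above and below. Take an isometry $f'_s\colon V'_{\tilde\mu}\to V'\tp V'_\mu$; then $\Qc'f'_s=zf'_s$ with $z=gq^{2x_s+1}$.
By (\ref{Psi}), the square of its coefficient in $\beta|_{V'_{\tilde\mu}}$ is $-\Res_{u=z}\Psi_{\nu\tilde\mu}$. By (\ref{Phi}) for $U'$, the square of the scalar $\phi'^\T f'_s|_{X'_\kappa}$ is $\Res_{u=z}\Phi'^{-1}_{\mu\kappa}$.
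By Lemmas \ref{Iformula} and \ref{dets}, the matrix element of $I_{N-1}$ has the square
\begin{equation}
\label{Isq}
-\frac{1}{\om^2q\gm^2z^2}\,\Res_{u=z}\Psi_{\nu\tilde\mu}\,\Res_{u=z}\Phi'^{-1}_{\mu\kappa}=\eta(x_s-\hf)\,\eta(x_s+\hf)\,G_s .
\end{equation}

2) \emph{The double eigenvalue.} Let the last entry of an even orthogonal row go from $0$ to $\pm1$. In each of (\ref{ksq}) and (\ref{Isq}), the first residue is the same for the two steps, while the second is a sum over both.
So these formulas give the sum of the squares of the two matrix elements, and now $G_s=2A_{m,j}^2$. It remains to see that the two squares are equal.

For odd $N$ this follows from the symmetry $\sigma$ in the proof of Proposition \ref{branching}, which commutes with $k$. For even $N$ the squares do not depend on $\la$, so we may assume $\la_n=0$.
Then the diagram automorphism of $U$ acts on $V_\la$ by an isometry. It fixes $R$ and acts on $V$ by $v_1\leftrightarrow v_{-1}$, so it preserves $B$, $B'$ and $I_{N-1}$.
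As at $q=1$, it changes the sign of the last entry in the row $N-2$ and keeps the two adjacent rows.

3) \emph{Signs off the diagonal.} We have shown that the matrix element between $\La$ and $\La+\dt_{m,j}$ is $\pm a_{m,j}(\La)$. Call this sign the sign of the raising.
If two different raisings of $\La$ are patterns, then so is their combination, being the entrywise maximum. The argument of $a_{m,j}$ depends only on $m$. So, by Proposition \ref{square} below, the product of the four signs around such a square is $1$.
By descending induction on the sum of the entries, all non-extendable sequences of raisings starting at $\La$ have the same product of signs.
Multiply $|\La\rangle$ by this product. Then all raisings have sign $+1$.

4) \emph{Signs on the diagonal.} In the orthogonal case, the diagonal of $J_{m+1}$ for odd $m$ is the value of $C_m$ at $q=1$, \cite{GT}.
The overall sign in this classical formula depends on conventions and is read off from the half-spin modules. For even $m$ the diagonal is zero.
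We have $k=1+\frac\om2J_N+O(\om^2)$ and $I_{N-1}\to2J_{N-1}$. The summand of $b_{N-1}$ containing $C^+_{N-1}$ is $1+O(\om^2)$, and $C_m$ vanishes at $q=1$ only if it vanishes identically.
Hence all contributions found in part 1) enter with the signs shown in the table.

In the symplectic case the diagonal entry of $k$ is $\pm C^0_{N-1}$, and $C^0_{N-1}$ is positive when $\nu_n=0$. Every pattern with $\nu_n=0$ can be lowered, one unit at a time, to the smallest pattern.
By Proposition \ref{square}, the sign does not change along the way. It is $+$ because the trace of $k$ is positive.

5) \emph{Arbitrary $q$.} The theorem is now proved for $q$ close to $1$, on either side. The matrices of the theorem continue analytically along any path in the plane of $\log q$ that avoids a discrete subset of $\im\pi\mathbb Q$.
The matrices $k_i$ commute and are annihilated by a product of factors $k_i-q^a$ with distinct $a\in\frac12\mathbb Z$. These relations persist under continuation.
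After enlarging the discrete set, the $H_i$ are therefore defined and analytic, with constant weight multiplicities. The $e_i$ and $f_i$ are then defined by (\ref{Chev}) and its analogues for $i=1$.

The defining relations of $U$, the equalities $f_i=e_i^\T$, and the expressions of the $I_m$ through the generators persist as well.
We obtain a module with the character of $V_\la$, in which the given basis is orthonormal for a contravariant form. This module is $V_\la$.
\end{proof}
\noindent
For example, in the three-dimensional module over $U_q\bigl(\syp(2)\bigr)$ the theorem gives a tridiagonal matrix $k$ with diagonal $([3],0,0)$. The squares of its off-diagonal entries are
$-[2][4]/[3]$ and $-1/[3]$. Its characteristic polynomial is $u^3-[3]u^2+[3]u-1$, with the expected roots $q^{2},1,q^{-2}$.

\section{Exchange relations}
\label{exch}
It remains to prove the statement used in parts 3) and 4) above. By a \emph{move} we mean the raising of one entry of a pattern or, in the symplectic case, the idle step in the row $N-1$.
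The matrix element of a move in the row $m$ is that of $I_{m+1}$. It is not zero, by parts 1) and 2).

\begin{propn}
\label{square}
Suppose that two moves affect different entries and can be applied to a pattern in either order. Then the products of their matrix elements in the two orders have a positive ratio.
\end{propn}
\begin{proof}
If the rows are not equal or adjacent, the generators commute and the ratio is $1$. Otherwise we may assume that the upper row is $N-1$ or $N-2$.
Decompose $\phi=\sum_y\phi_y$ and $\beta=\sum_z\beta_z$, where $\Kc\phi_y=y\phi_y$ and $\Qc'\beta_z=z\beta_z$. Put $k_y=v_+^\T\phi_y$ and $F_z=\phi'^\T\beta_z$.
Then $k=\sum k_y$, and $I_{N-1}$ is proportional to $\sum z^{-1}F_z$. Each identity below refers to the block of an operator between the isotypic components prescribed by the moves.

\emph{Rows $N-1$ and $N-2$.} The first two lines of $\Kc\phi=y\phi$ give $\gm(y-\Qc')\as^\T=-y\beta k$. The two summands of $\beta$ change the value of $H_n$ by $-1$ and $1$, so
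$k\beta-q^{-1}\beta k=-\gm\om\,\as^\T$. Eliminating $\as^\T$ and applying $\phi'^\T$, we get
\begin{equation}
\label{ex1}
(y-z)\,k_yF_z=(qy-q^{-1}z)\,F_zk_y .
\end{equation}

\emph{Rows $N-2$ and $N-3$.} In $F_z=w'^\T L'\beta_z$, the summand $F^-=v_+'^\T L'\beta_z$ lowers $H_{n-1}$ by one, and the other summand raises it by one.
Furthermore, $k'F^-=v_+'^\T\Qc'\beta_z=z\,v_+'^\T\beta_z$. Hence $F_zk'=q^{-1}k'F_z+\om z\,v_+'^\T\beta_z$. By (\ref{rank1}), $(z-\Kc')\beta_z=\phi'F_z$, so
$(z-y)\,v_+'^\T\beta_z=k'_yF_z$ on the block where $\Kc'=y$. Therefore
\begin{equation}
\label{ex2}
(z-y)\,F_zk'_y=(qz-q^{-1}y)\,k'_yF_z .
\end{equation}
In (\ref{ex1}) and (\ref{ex2}), the eigenvalue for the upper row is $q^{2t}$ times that for the lower row, with $t\in\mathbb Z$. The ratio in question is $[t+1]/[t]$.
Both products are non-zero, so $t\not=0,-1$ and the ratio is positive.

\emph{Both moves in the row $N-1$.} Put $\ell=v_+^\T\tp v_+^\T\tp1$ and $\psi=(1\tp\phi)\phi$, so that $\psi\xi=c_{E,V\tp V}(\xi\tp w\tp w)$. Then $\ell c=q\ell$.
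By (\ref{ww}), $c\psi=q\psi$ on blocks between non-isomorphic $B$-modules. Hence $\ell(\Kc_1-q^2\Kc_2)\psi=0$ there. On $(1\tp\phi_{y_2})\phi_{y_1}$ the operator $\Kc_i$ acts by $y_i$, and $\ell$ takes this map to $k_{y_2}k_{y_1}$.
Only the two orders of our moves contribute to the block, so
\begin{equation}
\label{ex3}
(y_1-q^2y_2)\,k_{y_2}k_{y_1}=(q^2y_1-y_2)\,k_{y_1}k_{y_2}.
\end{equation}
Here $y_1=q^{2t}y_2$ for an integer $t\not=0$, and $t\not=\pm1$ as both products are non-zero. The ratio $[t+1]/[t-1]$ is positive.

\emph{Both moves in the row $N-2$.} We work on a block between non-isomorphic $U'$-modules. By Corollary \ref{RE}, $c$ commutes with $\Kc_2c\,\Kc_2$. So the $U'$-linear map
$\Theta=\Kc_2c\,\Kc_2(v_-\tp v_-\tp1)$ satisfies $c\,\Theta=q\Theta$. Its components along $v_\pm\tp v_\mp$ vanish on our block. By (\ref{BMW}) and (\ref{extreme}),
$$
c(v_-\tp v)=kv\tp v_-+\om\,v_-\tp v-\om\gm(v_+^\T v)\Om .
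$$
Hence the component of $\Theta$ along $V'\tp V'$ is $\psi'=(1\tp\beta)\beta$ plus a term coming from $\Om$. That term involves only the entries of $\Qc'$, so it vanishes on our block too. It follows that $c'\psi'=q\psi'$.

Put $\ell'=\phi'^\T(1\tp\phi'^\T)$. By the transpose of (\ref{ww}), $\ell'c'-q\ell'$ is a multiple of $\Om'^\T\tp1$. This is $U'$-linear and so annihilates the $U'$-linear maps of our block.
Naturality of the braiding gives $\beta_z\phi'^\T=(1\tp\phi'^\T)c'(1\tp\beta_z)$, whence $F_{z_2}F_{z_1}=q\,\ell'(1\tp\beta_{z_2})\beta_{z_1}$.
Now the previous argument, with $1\tp\Qc'$ and $c'(1\tp\Qc')c'$ in place of $\Kc_2$ and $\Kc_1$, proves (\ref{ex3}) for the operators $F_z$.
\end{proof}

\appendix
\section{}
Let $\la$ and $\nu$ be rows of levels $m+1$ and $m$. A formal step into $\nu$ is the reverse of a formal step from $\nu$, with the opposite exponent.
Call a formal step from $\la$ \emph{good} if it is a step to a row $\tilde\la\succ\nu$. Call a formal step into $\nu$ \emph{good} if it is a step from a row $\tilde\nu\prec\la$. The others are \emph{bad}.

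\begin{lemma}
\label{cancel}
\begin{enumerate}
\item If $\nu\prec\la$, there is a bijection from the bad steps from $\la$ to the bad steps into $\nu$ that decreases the exponent by $\frac12$.
\item In the symplectic case with odd $m$, the numbers of good steps of the two kinds are equal for all $\la$ and $\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) Changing a sign if necessary, assume that the last term of $\la_1,\nu_1,\la_2,\ldots$ is non-negative. Bad steps come from equalities of adjacent terms. Let $l_i$ refer to $\la$.
The equality $\la_i=\nu_i$ excludes $\la\to\la-\dt_i$ and $\nu+\dt_i\to\nu$, with exponents $\frac12-l_i$ and $-l_i$.
The equality $\nu_{i-1}=\la_i$ excludes $\la\to\la+\dt_i$ and $\nu-\dt_{i-1}\to\nu$, with exponents $\frac12+l_i$ and $l_i$.

Further bad steps occur only in the orthogonal case, when the last two terms vanish. Then both changes of the last term are excluded, and so is the idle step in the row of odd level.
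The two additional steps have the same exponents as the pair already attached to this equality.

2) The rows have equal length, so the case $\nu\prec\la$ follows from 1). Otherwise write the sequence as $a_1,a_2,\ldots$. A change of one term by a unit can repair only one inequality.
So there are no good steps unless exactly one inequality fails, with $a_{i+1}=a_i+1$. In that case one can either raise $a_i$ or lower $a_{i+1}$, since $a_{i-1}\geqslant a_{i+1}$ and $a_i\geqslant a_{i+2}$.
This gives one good step of each kind.
\end{proof}

\end{document}
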